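\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}[prp]{Theorem}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{cor}[prp]{Corollary}
\newcommand{\pf}{\noindent\textbf{Proof.}~~}
\newcommand{\eop}{\hspace*{\fill}\ensuremath{\Box}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Characteristic Leaves and Poisson Homeomorphisms \\
       in Coisotropic Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that a Poisson homeomorphism which takes a coisotropic submanifold
to a smooth submanifold maps a residual set of characteristic leaves
homeomorphically onto characteristic leaves. This set need not have interior
points or positive measure, even if the submanifold has compact closure.
These results answer both parts of a question of Cardona and Gironella.
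They also imply that Poisson homeomorphisms descend to Hausdorff reduced spaces.
\end{abstract}

\section{Introduction and General Setup}

This paper belongs to the study of uniform limits of structure preserving
maps, which goes back to the theorem of Eliashberg and Gromov that a
diffeomorphism is symplectic if it is a uniform limit of symplectic ones
\cite{El,Gr}. Following work of Opshtein on hypersurfaces \cite{Op},
Humili\`ere, Leclercq and Seyfaddini showed that a symplectic homeomorphism
taking a coisotropic submanifold to a smooth submanifold preserves
coisotropy and every characteristic leaf \cite{HLS}; another proof is due to
Usher \cite{Us}. Joksimovi\'c extended the Eliashberg--Gromov theorem to
Poisson manifolds \cite{Jo}, and Cardona and Gironella found that in this
setting, coisotropy is still preserved but individual characteristic leaves
are not \cite{CG}. In the introduction of Ref.~\cite{CG}, they ask whether
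there is always a dense set of characteristic leaves that are mapped
homeomorphically to characteristic leaves, and whether there is an open and
dense such set when the submanifold has compact closure. They prove a local
statement on an open dense subset and give sufficient conditions for a
positive answer. Our goal is to settle the question in general: the answer
to its first part is yes and the answer to its second part is no.

We proceed in the following order. The rest of this section contains the
definitions, the results quoted from the literature and our main theorems.
Section~2 describes the situation near regular points. In Section~3, we show
that a generic leaf and its image consist entirely of such points.
Section~4 draws the consequences for reduction and for compact leaves, and
Section~5 contains the counterexamples. Section~6 sums up and indicates what
remains to be understood. A standard fact about foliations is proved in an
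appendix.

All manifolds are of class $C^\infty$, Hausdorff, second countable and without
boundary. Submanifolds are embedded but need not be closed. Let $(M,\Pi)$ be a
Poisson manifold, with associated bundle map $\Pi^\sharp : T^*M \to TM$. We
write $L_p$ for the symplectic leaf through $p$ and $d(p)$ for its dimension.
For a submanifold $C$ and a point $p \in C$, we set
\begin{equation} \label{eq:K}
 K_p~=~\Pi^\sharp \bigl( (T_pC)^0 \bigr)~,
\end{equation}
where $(T_pC)^0$ is the annihilator of $T_pC$. The restrictions of its elements
to $T_pL_p$ form the annihilator of $T_pC \cap T_pL_p$, so
\begin{equation} \label{eq:KORTH}
 K_p~=~\bigl( T_pC \cap T_pL_p \bigr)^\perp~,
\end{equation}
the orthogonal complement being taken in the symplectic vector space $T_pL_p$.
The submanifold $C$ is \emph{coisotropic} if $K_p \subset T_pC$ for all $p$.

Suppose that $C$ is coisotropic. By a \emph{characteristic flow} we mean the
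Hamiltonian flow of a function that vanishes on $C$ and has compact support in
an open subset $W$ of $M$ such that $C \cap W$ is closed in $W$. These flows
preserve $\Pi$ and $C$. Their orbits in $C$ are the \emph{characteristic
leaves}, which are immersed submanifolds with tangent spaces $K_p$ \cite{Su}.
The one through $p$ will be denoted by $\Lambda_p$. Leaves of either kind
always carry their manifold topology. A subset of $C$ is \emph{saturated} if it
is a union of characteristic leaves. As usual, a set is \emph{meagre} if it is
a countable union of nowhere dense sets and \emph{residual} if its complement
is meagre; residual subsets of a manifold are dense.

A homeomorphism $\varphi$ of $M$ is a \emph{Poisson homeomorphism} if it is a
locally uniform limit of Poisson diffeomorphisms of $M$. It is a \emph{local
Poisson homeomorphism} if near each point, it is a uniform limit of Poisson
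diffeomorphisms onto open subsets of $M$. Local symplectic homeomorphisms
between symplectic manifolds are defined in the same way. We shall use the
following two rigidity theorems.

\begin{thm}[{\cite[Theorem 1.1]{CG}}] \label{thm:CG}
 A local Poisson homeomorphism maps each symplectic leaf onto a symplectic
 leaf, by a local symplectic homeomorphism.
\end{thm}

\begin{thm}[\cite{HLS}] \label{thm:HLS}
 If a local symplectic homeomorphism maps a coisotropic submanifold $S$ onto a
 smooth submanifold $S'$, then $S'$ is coisotropic and each characteristic leaf
 of $S$ is mapped onto a characteristic leaf of $S'$.
\end{thm}

Except in Section~5, we fix a local Poisson homeomorphism $\varphi$ of $M$ and a
coisotropic submanifold $C$ such that
\[
 C'~=~\varphi(C)
\]
is a smooth submanifold. Then $C'$ is coisotropic (see \cite[Theorem 1.2]{CG}
or Proposition~\ref{prp:LOCAL} below). Objects associated with $C'$ will carry
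a prime.

\begin{dfn}
 A characteristic leaf of $C$ is \textbf{rigid} if $\varphi$ maps it
 homeomorphically onto a characteristic leaf of $C'$. Otherwise, it is
 \textbf{exceptional}.
\end{dfn}

Our main result needs no assumption on the rank of $\Pi$ and no compactness.

\begin{thm} \label{thm:MAIN}
 The union of the rigid leaves is residual, and hence dense, in $C$.
\end{thm}

This has a consequence that applies to all leaves, exceptional or not. Let us
call a continuous map from a coisotropic submanifold to a Hausdorff space a
\emph{first integral} if it is constant on each characteristic leaf.

\begin{thm} \label{thm:RED}
 Let $O$ be an open subset of $C$. A continuous map $f$ from $\varphi(O)$ to a
 Hausdorff space is a first integral of $\varphi(O)$ if and only if
 $f \circ \varphi$ is a first integral of $O$.
\end{thm}

Finally, we determine how far Theorem~\ref{thm:MAIN} can be improved.

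\begin{thm} \label{thm:SHARP}
 The following statements hold.
 \begin{enumerate}
  \item If the union of the compact characteristic leaves is residual in $C$,
        then $C$ has an open dense saturated subset consisting of rigid leaves.
  \item There is an example in which $M$ is a three-torus, $\Pi$ has constant
        rank, $C$ is a two-torus, $\varphi$ is a Poisson homeomorphism, and
        some exceptional leaf is dense in $C$.
  \item There is an example in which $M = \R^3$, $\Pi$ is constant, $C$ is a
        bounded open square foliated by parallel segments, $\varphi$ is a
        Poisson homeomorphism, and the union of the exceptional leaves has full
        measure in $C$.
 \end{enumerate}
\end{thm}

\section{Regular points}

The purpose of this section is to isolate an open dense subset of $C$ near
whose points the problem reduces to the symplectic one. The idea of applying
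Theorem~\ref{thm:HLS} at points where both submanifolds meet the symplectic
leaves cleanly is due to Cardona and Gironella \cite{CG}. We work with a
constant rank version of their notion of clean intersection point, and we give
the arguments because the next section depends on their precise form.

Let $N$ be any submanifold of $M$. We denote by $N^\circ$ the set of points of
$N$ near which the restriction of $d$ to $N$ is constant. A bounded lower
semicontinuous function with integer values is locally constant on an open
dense set, so $N^\circ$ is open and dense in $N$.

Given $p \in N^\circ$, Weinstein's splitting theorem \cite{We} provides a chart
\[
 W~=~B \times T~,
\]
centered at $p$, in which $B$ is a ball in the standard symplectic space of
dimension $d(p)$, $T$ is a ball carrying a Poisson structure that vanishes at
its center, and $\Pi$ is the product structure. Let $z : W \to T$ be the
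projection and $T_0 \subset T$ the zero set of this transverse structure. The
points of $W$ where $d = d(p)$ are those of $B \times T_0$. We refer to the
sets $B \times \{t\}$ with $t \in T_0$ as \emph{slices}. Each slice is open in
a symplectic leaf, so a symplectic leaf of dimension $d(p)$ meets $W$ in a
countable union of slices. We call the chart \emph{adapted to $N$} if
$N \cap W \subset B \times T_0$, which can be achieved by shrinking $B$
and~$T$.

In an adapted chart, the kernel of the differential of $z|_N$ at $q$ is
$T_qN \cap T_qL_q$. Its rank is therefore
\begin{equation} \label{eq:RANK}
 c_N(q)~=~\dim N - \dim \bigl( T_qN \cap T_qL_q \bigr)~.
\end{equation}
In particular, $c_N$ is lower semicontinuous on $N^\circ$. A point of $N^\circ$
near which $c_N$ is constant will be called \emph{regular}. The regular points
form an open dense subset $N^\reg$ of $N$.

\begin{prp} \label{prp:REG}
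 If $N$ is coisotropic, then $N^\reg$ is saturated, and the characteristic
 leaves form a regular foliation on each of its components. In an adapted
 chart, this foliation is tangent to the fibers of $z$.
\end{prp}

\pf Characteristic flows preserve $\Pi$ and $N$, so they preserve $d$, $c_N$
and $N^\reg$. By eqs~(\ref{eq:KORTH}) and~(\ref{eq:RANK}), the characteristic
distribution has rank $d - \dim N + c_N$, which is locally constant on
$N^\reg$. It is tangent to the symplectic leaves and hence to the slices. \eop

By Theorem~\ref{thm:CG}, we have $d \circ \varphi = d$ and thus
$\varphi(C^\circ) = C'^{\,\circ}$. Our next observation is that $\varphi$
induces an injective map between the local spaces of slices.

\begin{prp} \label{prp:TRANS}
 Let $p \in C^\circ$. There are an arbitrarily small chart $W = B \times T$ at
 $p$ adapted to $C$, a chart $W' = B' \times T'$ at $\varphi(p)$ adapted to
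 $C'$ and containing $\varphi(W)$, and a continuous injective map
 $\bar\varphi : T_0 \to T'_0$ such that
 \begin{equation} \label{eq:TRANS}
  z' \circ \varphi~=~\bar\varphi \circ z \qquad \mbox{on } B \times T_0~.
 \end{equation}
 The same holds with $\varphi$ replaced by $\varphi^{-1}$ and with $C$ and $C'$
 interchanged.
\end{prp}

\pf Choose adapted charts $W'$ at $\varphi(p)$ and $W_1$ at $p$ with
$\varphi(W_1) \subset W'$. The image of a slice of $W_1$ is connected and lies
in a single symplectic leaf of dimension $d(p)$. Its projection under $z'$ is
thus connected and countable, that is, a point. This defines $\bar\varphi$,
which is continuous because $\bar\varphi(t) = z'(\varphi(0,t))$.

Shrink $W'$ to a product neighborhood $W''$ with $\varphi^{-1}(W'') \subset
W_1$, and shrink $W_1$ to a product neighborhood $W$ with $\varphi(W) \subset
W''$. By the same argument, $\varphi^{-1}$ maps each slice of $W''$ into a
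single slice of $W_1$. Hence two slices of $W$ whose images have the same
$z'$-coordinate must coincide. We have used only that $\varphi$ is a
homeomorphism permuting the symplectic leaves and preserving $d$, and these
properties are shared by $\varphi^{-1}$. \eop

Now consider the open dense subset
\begin{equation} \label{eq:OMEGA}
 \Omega~=~C^\reg \cap \varphi^{-1}(C'^{\,\reg})
\end{equation}
of $C$.

\begin{prp} \label{prp:LOCAL}
 The submanifold $C'$ is coisotropic. For every $p \in \Omega$, we have
 \begin{equation} \label{eq:EQRANK}
  c_{C'}(\varphi(p))~=~c_C(p)~,
 \end{equation}
 and $\varphi$ maps an open neighborhood of $p$ in $\Lambda_p$
 homeomorphically onto an open neighborhood of $\varphi(p)$ in
 $\Lambda'_{\varphi(p)}$.
\end{prp}

\pf Take charts as in Proposition~\ref{prp:TRANS}, with $W$ so small that
$c_C$ is constant on $C \cap W$ and $c_{C'}$ is constant on
$\varphi(C \cap W)$. By the constant rank theorem,
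\[
 S~=~C \cap (B \times \{0\})
\]
is a submanifold of $L_p$ of dimension $\dim C - c_C(p)$, with tangent spaces
$T_qC \cap T_qL_p$. By eq.~(\ref{eq:KORTH}), it is coisotropic in $L_p$, with
characteristic distribution $K|_S$. Since $\bar\varphi$ is injective,
\[
 \varphi(S)~=~\varphi(C \cap W) \cap (B' \times \{0\})~.
\]
As $\varphi(C \cap W)$ is open in $C'$, this is a submanifold of
$L_{\varphi(p)}$ of dimension $\dim C' - c_{C'}(\varphi(p))$, whose tangent
spaces are the intersections of those of $C'$ and of $L_{\varphi(p)}$.
Topological invariance of dimension, applied to $C$ and to $S$, gives
eq.~(\ref{eq:EQRANK}).

By Theorems~\ref{thm:CG} and~\ref{thm:HLS}, $\varphi(S)$ is coisotropic in
$L_{\varphi(p)}$. According to eq.~(\ref{eq:KORTH}), this implies that
$K'_{\varphi(p)} \subset T_{\varphi(p)} C'$. The latter condition is closed and
$\varphi(\Omega)$ is dense in $C'$, so $C'$ is coisotropic.

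Finally, shrink $S$ until both $S$ and $\varphi(S)$ are contained in charts for
their characteristic foliations. Their characteristic leaves are then embedded,
and they are open subsets of characteristic leaves of $C$ and of $C'$,
respectively. By Theorem~\ref{thm:HLS}, $\varphi$ maps the one through $p$ onto
the one through $\varphi(p)$, and being a homeomorphism of $M$, it does so
homeomorphically. \eop

\section{Generic leaves}

We now pass from points to entire leaves. The obstacle is the set
\[
 E~=~C^\reg \setminus \Omega~,
\]
which is closed and nowhere dense in $C^\reg$. This information is insufficient,
because a nowhere dense set can meet every leaf of a foliation. What we need is
that $E$ is small in the transverse direction. To this end, we shall identify
$\varphi(E)$ with a set of critical points and use the following two classical
theorems, in which $\mathcal{H}^c$ denotes Hausdorff measure of integer
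dimension $c \geqslant 1$.
\begin{itemize}
 \item For a $C^\infty$ map from a manifold of dimension at least $c$ to a
       Euclidean space, the image of the set of points where the differential
       has rank less than $c$ has $\mathcal{H}^c$-measure zero
       (Sard \cite{Sa}; see also \cite[3.4.3]{Fe}).
 \item A separable metric space of $\mathcal{H}^c$-measure zero has topological
       dimension less than $c$ (Szpilrajn; see \cite[Chapter VII]{HW}). In
       particular, it contains no homeomorphic copy of the cube $[0,1]^c$.
\end{itemize}
The second theorem turns the conclusion of the first into a topological
property, which can then be transported by $\bar\varphi$.

\begin{prp} \label{prp:THIN}
 Every point $p \in C^\reg$ lies in a chart $O \cong P \times \Sigma$ for the
 characteristic foliation, with plaques $P \times \{s\}$, such that the
 projection of $E \cap O$ to $\Sigma$ is meagre.
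\end{prp}

\pf Put $c = c_C(p)$ and take charts as in Proposition~\ref{prp:TRANS}, with
$W$ so small that $c_C = c$ on $C \cap W$. Let $O' = \varphi(C \cap W)$, which
is an open subset of $C'^{\,\circ}$.

We first locate the points of $O'$ that are not regular. By
eq.~(\ref{eq:EQRANK}), $c_{C'} = c$ on a dense subset of $O'$. The set where
$c_{C'} > c$ is open, by lower semicontinuity, and is therefore empty. Using
lower semicontinuity once more, we see that $c_{C'}$ is constant near every
point of $O'$ at which it takes the value $c$. Thus
\begin{equation} \label{eq:CRIT}
 \varphi(E \cap W)~\subset~\{\, q \in O' : c_{C'}(q) < c \,\}~.
\end{equation}
If $c = 0$, then $E \cap W$ is empty and there is nothing more to prove. If
$c \geqslant 1$, we recall that $c_{C'}$ is the rank of the smooth map
$z'|_{O'}$. Sard's theorem, together with eqs~(\ref{eq:TRANS})
and~(\ref{eq:CRIT}), then gives
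\begin{equation} \label{eq:NULL}
 \mathcal{H}^c \bigl( \bar\varphi ( z(E \cap W) ) \bigr)~=~0~.
\end{equation}

By the constant rank theorem, there is a foliation chart
$O \cong P \times \Sigma$ around $p$, contained in $C \cap W$, on which $z$ is a
submersion into an embedded $c$-dimensional disk $D \subset T_0$. Since
$E \cap O$ is closed in $O$, it is a countable union of compact sets. It
therefore suffices to show that for each compact $Q \subset E \cap O$, the
projection of $Q$ to $\Sigma$ has empty interior.

Suppose on the contrary that it contains a nonempty open set $\Sigma_1$. By
Proposition~\ref{prp:REG}, $z$ is constant on plaques, so
\[
 z(P \times \Sigma_1)~\subset~z(Q)~.
\]
The left hand side is open in $D$ and hence contains a homeomorphic copy $I$ of
$[0,1]^c$. Since $\bar\varphi$ is continuous and injective, $\bar\varphi(I)$ is
another such copy. By eq.~(\ref{eq:NULL}), it has $\mathcal{H}^c$-measure zero,
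which contradicts Szpilrajn's theorem. \eop

\begin{prp} \label{prp:GEN}
 The set
 \[
  G~=~\{\, p \in C : \Lambda_p \subset \Omega \mbox{ and }
        \Lambda'_{\varphi(p)} \subset \varphi(\Omega) \,\}
 \]
 is residual in $C$, and $\Lambda_p$ is rigid for every $p \in G$.
\end{prp}

\pf By Propositions~\ref{prp:THIN} and~\ref{prp:SAT}, the union of the leaves
that meet $E$ is meagre. As $C^\reg$ is open, dense and saturated, it follows
that
\[
 G_1~=~\{\, p \in C : \Lambda_p \subset \Omega \,\}
\]
is residual in $C$. The proof of Proposition~\ref{prp:THIN} uses only
Propositions~\ref{prp:REG} and~\ref{prp:TRANS} and eq.~(\ref{eq:EQRANK}), all of
which remain valid when $C$ and $C'$ are interchanged and $\varphi$ is replaced
by $\varphi^{-1}$. Hence
\[
 G'_1~=~\{\, p' \in C' : \Lambda'_{p'} \subset \varphi(\Omega) \,\}
\]
is residual in $C'$. Homeomorphisms preserve residual sets, so
$G = G_1 \cap \varphi^{-1}(G'_1)$ is residual in $C$.

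Let $p \in G$. Proposition~\ref{prp:LOCAL} applies at every point of
$\Lambda_p$. It shows that the leaf of $C'$ containing $\varphi(q)$ is a locally
constant function of $q \in \Lambda_p$. Since $\Lambda_p$ is connected,
$\varphi$ maps it into $\Lambda'_{\varphi(p)}$, and it does so continuously.
The same proposition applies at $\varphi^{-1}(q')$ for every
$q' \in \Lambda'_{\varphi(p)}$ and shows in the same way that $\varphi^{-1}$ maps
$\Lambda'_{\varphi(p)}$ continuously into $\Lambda_p$. These two maps are
inverse to each other. \eop

\noindent
\textbf{Proof of Theorem~\ref{thm:MAIN}.}~~The union of the rigid leaves
contains the residual set $G$. \eop

\section{First integrals and reduced spaces}

In this section, we collect the consequences of Proposition~\ref{prp:GEN} that
reach beyond a residual set of leaves.

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:RED}.}~~The open set $O$ is itself a
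coisotropic submanifold with smooth image, so Theorem~\ref{thm:MAIN} applies
to it. Let $f$ be a first integral of $\varphi(O)$ and let $\theta_t$ be a
characteristic flow of $O$. For fixed $t$, the equation
\[
 f \bigl( \varphi(\theta_t(p)) \bigr)~=~f \bigl( \varphi(p) \bigr)
\]
holds whenever $p$ lies on a rigid leaf of $O$. Such points are dense and the
target of $f$ is Hausdorff, so it holds for all $p \in O$. Thus
$f \circ \varphi$ is invariant under all characteristic flows, and hence
constant on their orbits. Conversely, if $f \circ \varphi$ is a first integral,
then $f$ is constant on the images of the rigid leaves. These images are leaves
of $\varphi(O)$ and their union is dense, so the same argument applies. \eop

By the \emph{reduced space} of a coisotropic submanifold we mean its set of
characteristic leaves, with the quotient topology.

\begin{cor}
 If the reduced spaces of $C$ and $C'$ are Hausdorff, then $\varphi$ maps every
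 characteristic leaf onto a characteristic leaf and induces a homeomorphism
 between the reduced spaces.
\end{cor}

\pf Let $\pi$ and $\pi'$ be the quotient maps. By Theorem~\ref{thm:RED},
$\pi' \circ \varphi$ and $\pi \circ \varphi^{-1}$ are first integrals. They
descend to continuous maps between the reduced spaces that are inverse to each
other. \eop

\begin{cor}
 If the characteristic distributions of $C$ and $C'$ have constant rank, then
 all characteristic leaves of $C$ are rigid.
\end{cor}

\pf Given $p \in C$, take a foliation chart $O' \cong P' \times \Sigma'$ of $C'$
around $\varphi(p)$. The projection to $\Sigma'$ is a first integral of $O'$. By
Theorem~\ref{thm:RED}, $\varphi$ maps the leaf of $\varphi^{-1}(O')$ through $p$
into the plaque through $\varphi(p)$, and it does so continuously because this
plaque is embedded. By connectedness, $\varphi$ maps each leaf of $C$
continuously into a leaf of $C'$. The converse implication in
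Theorem~\ref{thm:RED} gives the same for $\varphi^{-1}$. \eop

Note that in this corollary, the dimension of the symplectic leaves is allowed
to vary along $C$, so that not all points need be regular.

For compact leaves, we use two facts about regular foliations. First, the
leaves with trivial holonomy fill a residual set \cite{EMT}. Second, by Reeb's
local stability theorem, a compact leaf with trivial holonomy has arbitrarily
small open neighborhoods that are unions of compact leaves \cite{CC}.

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:SHARP}, item 1.}~~By the hypothesis, the
first fact and Proposition~\ref{prp:GEN}, a residual set of points of $C$ lie on
leaves that are compact, have trivial holonomy and are contained in $\Omega$.
By the second fact, each of these leaves has an open saturated neighborhood in
$\Omega$ consisting of compact leaves. The union of these neighborhoods is open,
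dense and saturated. Let $\Lambda$ be a leaf contained in it. By
Proposition~\ref{prp:LOCAL}, $\varphi$ restricts to an injective, continuous and
open map from $\Lambda$ into a leaf $\Lambda'$ of $C'$. Its image is compact and
open in the connected manifold $\Lambda'$, so it is all of $\Lambda'$. Thus
$\Lambda$ is rigid. \eop

\section{Exceptional leaves}

The first examples of exceptional leaves were given in Ref.~\cite{CG}. Here, we
want them to be dense, and for this we combine two elementary observations.

First, let $V$ be a vector field on a manifold $X$, and equip $\R \times X$ or
$S^1 \times X$ with the Poisson structure $\partial_x \wedge V$, where $x$ is
the coordinate on the first factor. For a smooth function $g$ on $X$, the shear
\begin{equation} \label{eq:SHEAR}
 (x,q)~\longmapsto~(x + g(q),\, q)
\end{equation}
preserves $\partial_x$ and changes $V$ by a multiple of $\partial_x$, so it is a
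Poisson diffeomorphism. By approximation, it is a Poisson homeomorphism for
every continuous function $g$.

Second, every hypersurface in a Poisson manifold is coisotropic. In $\R^3$ with
the structure $\partial_x \wedge \partial_y$, the characteristic distribution of
a smooth surface $z = F(x,y)$ is spanned by
\begin{equation} \label{eq:CHAR}
 \frac{\partial F}{\partial x} \, \partial_y \, - \,
 \frac{\partial F}{\partial y} \, \partial_x~.
\end{equation}
Hence each point of the surface lying over a critical point of $F$ is a
characteristic leaf by itself. A one-dimensional leaf whose image contains such
a point is exceptional.

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:SHARP}, item 2.}~~Let $X = \R^2/\mathbb{Z}^2$,
let $V$ be a constant vector field of irrational slope, and set
\[
 M~=~S^1 \times X~, \qquad \Pi~=~\partial_x \wedge V~, \qquad
 C~=~\{0\} \times X~.
\]
The characteristic leaves of $C$ are the orbits of $V$, and each of them is
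dense. Choose coordinates $(y,z)$ centered at a point $q_0 \in X$ in which
$V = \partial_y$, and put
\[
 F(x,y)~=~x^3 + x y^2~.
\]
The equation $F(x,y) = z$ has a unique real solution $x = g_0(y,z)$. The
function $g_0$ is continuous, and it is smooth away from the origin because
$\partial F/\partial x$ vanishes only at $x = y = 0$. Let $g = \chi g_0$, where
$\chi$ is a smooth cutoff function supported in the chart and equal to $1$ near
$q_0$, and let $\varphi$ be the shear~(\ref{eq:SHEAR}).

Then $C'$ is the graph of $g$. Over $X \setminus \{q_0\}$, it is the graph of a
smooth function, while near $(0,q_0)$, it coincides with the smooth surface
$z = F(x,y)$. Thus $C'$ is a smooth submanifold. Since the origin is a critical
point of $F$, the leaf of $C$ through $(0,q_0)$ is exceptional. \eop

This example answers the second part of the question of Ref.~\cite{CG} in the
negative, since every nonempty open subset of $C$ meets an exceptional leaf.
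The next one shows that the failure persists when the reduced space of $C$ is
an interval.

\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:SHARP}, item 3.}~~Let $M = \R^3$ with
$\Pi = \partial_x \wedge \partial_y$ and
\[
 C~=~\{0\} \times (0,1) \times (0,1)~.
\]
The characteristic leaves of $C$ are the segments on which $z$ is constant.

We begin by constructing a surface with many critical values. Choose a smooth
function $\lambda \geqslant 0$ on $\R$ whose zero set is a Cantor set
$A \subset (0,1)$, which equals $1$ outside a compact subset of $(0,1)$, and
which has integral $1$ over $[0,1]$. Its primitive $\kappa$, normalized by
$\kappa(0) = 0$, is a smooth increasing homeomorphism of $\R$ that equals the
identity outside $(0,1)$. Next, choose intervals
$[a_k, a_k + \epsilon_k] \subset (0,1)$, $k \geqslant 1$, with
$\epsilon_k \to 0$, such that every nonempty open subinterval of $(0,1)$
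contains one of them. Set
\[
 \kappa_k(x)~=~a_k + \epsilon_k \,
   \kappa \Bigl( \frac{x - a_k}{\epsilon_k} \Bigr)~, \qquad
 A_k~=~a_k + \epsilon_k A~, \qquad Z_k~=~\kappa_k(A_k)~.
\]
Thus $Z_k$ is a Cantor set in the $k$-th interval. Finally, choose smooth
functions $\chi_k : \R \to [0,1]$, supported in $(1/(k+1), 1/k)$ and equal to
$1$ near some point $y_k$, and define
\[
 F(x,y)~=~x \, + \, \sum_{k \geqslant 1} \chi_k(y) \,
          \bigl( \kappa_k(x) - x \bigr)~.
\]
This function is smooth for $y > 0$, and it is continuous on $\R^2$ because
$|\kappa_k(x) - x| \leqslant \epsilon_k$. For each $y$, the map $F(\cdot\,,y)$
is an increasing homeomorphism of $\R$ preserving $(0,1)$. Hence
$(x,y) \mapsto (F(x,y),y)$ is a continuous bijection, and thus a homeomorphism,
of $\R^2$. The equation $F(x,y) = z$ therefore defines a continuous function
$x = g(y,z)$. The points $(x,y_k)$ with $x \in A_k$ are critical points of $F$,
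and the corresponding values fill $Z_k$.

We now reparametrize the $z$-axis. Let $\nu_k$ be a probability measure without
atoms on $Z_k$, and put
\[
 \nu~=~\sum_{k \geqslant 1} 2^{-k} \nu_k~, \qquad
 Z~=~\bigcup_{k \geqslant 1} Z_k~.
\]
The measure $\nu$ has no atoms and gives positive mass to every nonempty open
subinterval of $(0,1)$. Its distribution function $H$ is therefore a
homeomorphism of $[0,1]$ that carries $\nu$ to Lebesgue measure, and $H(Z)$ has
Lebesgue measure $1$. Let $h$ be the inverse of $H$, extended by the identity
to $\R$, and define
\[
 \varphi(x,y,z)~=~\bigl( x + g(y,h(z)),\, y,\, h(z) \bigr)~.
\]
Approximating $g$ by smooth functions and $h$ by diffeomorphisms shows that
$\varphi$ is a Poisson homeomorphism. It maps $C$ onto the smooth surface
\[
 C'~=~\{\, (x,y,F(x,y)) : 0 < x < 1,~0 < y < 1 \,\}~.
\]
If $z \in H(Z_k)$, then $h(z) \in Z_k$, and the image of the leaf at height $z$
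contains a point lying over a critical point $(x,y_k)$ of $F$. Hence the leaf at
height $z$ is exceptional for every $z \in H(Z)$. \eop

\section{Conclusions and Outlook}

We have obtained three results about a Poisson homeomorphism that takes a
coisotropic submanifold to a smooth submanifold. First, it maps a residual set
of characteristic leaves homeomorphically onto characteristic leaves. The
reason is that near a regular point of $C$, the local reduction to the
symplectic case can only fail over critical values of a smooth map, and these
are small in a sense that is invariant under homeomorphisms.

Second, it identifies the continuous first integrals of the two submanifolds,
locally as well as globally. Hence it descends to the reduced spaces whenever
these are Hausdorff, and it preserves all leaves whenever both characteristic
foliations have constant rank.

Third, the rigid leaves contain an open dense set if the generic leaf is
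compact, whereas compactness of the submanifold itself is not enough for this.
In general, they may even form a set of measure zero. Baire category is thus
the appropriate notion of genericity for this problem.

Two questions remain. Our example with almost all leaves exceptional has
compact closure but is not compact, and we do not know whether the same
phenomenon occurs for compact $C$. Moreover, when both reduced spaces are
smooth Poisson manifolds, our arguments do not decide whether the induced
homeomorphism between them is locally a limit of Poisson diffeomorphisms.

\begin{appendix}

\section{Appendix}

For the convenience of the reader, we prove the following well-known property
of regular foliations, which in Section~3 is applied to each component of
$C^\reg$.

\begin{prp} \label{prp:SAT}
 Let $E$ be a subset of a foliated manifold. Suppose that every point lies in a
 foliation chart $P \times \Sigma$, with plaques $P \times \{s\}$, in which the
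 projection of $E$ to $\Sigma$ is meagre. Then the union of all leaves that meet
 $E$ is meagre.
\end{prp}

\pf Choose a countable atlas of such charts $O_i \cong P_i \times \Sigma_i$,
with projections $\pi_i : O_i \to \Sigma_i$, and put
$E_i = \pi_i(E \cap O_i)$. Each intersection $O_i \cap O_j$ is covered by
countably many open sets on which $\pi_j = \gamma \circ \pi_i$ for some
diffeomorphism $\gamma$ between open subsets of $\Sigma_i$ and $\Sigma_j$. The
finite compositions of these maps, together with the identity maps, form a
countable family $\Gamma$.

Any two points of a leaf are joined by a finite chain of plaques in which
consecutive members intersect. Hence if the plaque $\pi_j^{-1}(s)$ belongs to a
leaf that meets $E$, then $s$ lies in the image of some $E_i$ under some element
of $\Gamma$. These images form a countable family of meagre subsets of
$\Sigma_j$. Their union is meagre, and so is its preimage in
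$P_j \times \Sigma_j$. Taking the union over $j$ completes the proof. \eop

\end{appendix}

\end{document}
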